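\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\title{Prime separation for centralizing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A module is prime-separated if each of its semiprime submodules is an
intersection of prime submodules. Let a ring $R$ be generated by a subring
$S$ and countably many elements that centralize $S$. We prove that all
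$R$-modules are prime-separated if $S$ is PI, or if $RaS$ is a finitely
generated left ideal for every $a\in R$. The latter condition holds whenever
$S$ is left Noetherian, simple or commutative. The same conclusion holds for
every ring whose semiprime ideals contain no densely ordered chain. These
results contain the four sufficient conditions recently found by Cimpri\v c.

We also disprove the natural stronger statements. Prime separation does not
pass to polynomial rings, even in one variable over a biregular ring, and it
is not left-right symmetric. It can fail in a domain all of whose one-sided
ideals are countably generated, and over this domain there is a nonzero
countable semiprime module with no prime quotient.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Prime-separated rings}

A semiprime ideal of a ring is always an intersection of prime ideals. The
one-sided analogue was recorded as an open problem in \cite{CS} and is now
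known to fail in general \cite{C2}. We enlarge the class of rings for which
it holds, and show where further enlargement breaks down.

Rings are associative and unital, ideals are two-sided, and modules are
unital left modules unless we say otherwise. Finite sets count as countable.
A left ideal $I$ of $R$ is \emph{semiprime} if $aRa\subseteq I$ forces
$a\in I$. A left ideal $P\ne R$ is \emph{prime} if $aRb\subseteq P$ forces
$a\in P$ or $b\in P$. The extension of these notions to submodules is recalled
in Subsection~\ref{subsec:systems}. Following \cite{C1}, we call a module
\emph{prime-separated} if its semiprime submodules are intersections of prime
submodules, and we call $R$ \emph{prime-separated} if ${}_RR$ is so.

Cimpri\v c proved that all $R$-modules are prime-separated in each of four
cases:
\begin{enumerate}
\item[(a)] $R$ has ACC on semiprime ideals \cite[Theorem~A(i)]{C1};
\item[(b)] each $RaR$ is a finitely generated left ideal
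\cite[Theorem~A(ii)]{C1};
\item[(c)] $R$ is PI \cite[Theorem~C(1)]{C1};
\item[(d)] $R$ is a countably generated algebra over a commutative ring
\cite[Theorem~1.2]{C2}.
\end{enumerate}
He also showed that a free algebra on uncountably many generators over a
field is not prime-separated \cite[Theorem~1.1]{C2}.

Our first result weakens all four conditions. We say that $R$ is a
\emph{countably generated centralizing extension} of a subring $S$ if $R$ is
generated by $S$ together with countably many elements, each commuting with
all of $S$. These elements need not commute with one another.

\begin{mainthm}\label{thm:main}
Suppose that one of the following holds for a ring $R$.
\begin{enumerate}
\item[(i)] No chain of semiprime ideals of $R$ has the order type of $\Q$.
\item[(ii)] $R$ is a countably generated centralizing extension of a subring
$S$, and $RaS$ is a finitely generated left ideal for every $a\in R$.
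\item[(iii)] $R$ is a countably generated centralizing extension of a PI ring.
\end{enumerate}
Then all $R$-modules, and in particular $R$ itself, are prime-separated.
Under \textup{(ii)} or \textup{(iii)}, every semiprime submodule is even an
intersection of prime submodules with uniform quotients.
\end{mainthm}

Hypothesis (i) follows from (a), and also from DCC on semiprime ideals.
Conditions (b) and (d) are the two extreme cases of (ii), in which $S=R$ and
$S$ is central, respectively. Hypothesis (iii) contains both (c) and (d). The
finiteness requirement in (ii) is automatic when $S$ is left Noetherian or
simple, or is any tensor product of such rings
(Corollary~\ref{cor:classes}). Thus the theorem applies to group rings of
countable groups over left Noetherian rings. Remark~\ref{rem:strict} gives a
ring satisfying (ii) and none of (a)--(d).

For free rings $S\langle Y\rangle$, where the variables commute with the
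coefficients, we obtain the exact threshold. The case of commutative $S$ is
\cite[Corollary~1.4]{C2}.

\begin{mainthm}\label{thm:free}
Let $S$ be a nonzero ring that is left Noetherian, simple or PI. Then
$S\langle Y\rangle$ is prime-separated if and only if $Y$ is countable.
\end{mainthm}

\subsection{Limits of the hypotheses}

Theorem~\ref{thm:main} suggests two cleaner statements. One is an analogue of
Hilbert's basis theorem, saying that prime separation of all modules passes
from any ring to its countably generated centralizing extensions. The other
is that a ring is prime-separated whenever its left ideals are countably
generated; this would cover Noetherian rings and countable rings at once.
Both are false. Recall that a ring is \emph{biregular} if each principal ideal
is generated by a central idempotent. Such a ring satisfies (b).

\begin{mainthm}\label{thm:limits}
\leavevmode
\begin{enumerate}
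\item There is a biregular ring $S$ such that $S[t]$ is not prime-separated.
\item There is a differential polynomial ring $R$ over a commutative domain
that is not prime-separated, although all its one-sided ideals are countably
generated. It is generated by $S=\Q[[t]]$ and a countable set, and $RaS$ is a
finitely generated left ideal for every $a\in R$. Moreover, some nonzero
countable semiprime $R$-module has no prime quotient.
\item There is a ring that is not prime-separated, although all its right
modules are.
\item There is a locally finite-dimensional algebra that is not
prime-separated and whose prime spectrum is homeomorphic to the Cantor set.
\end{enumerate}
The rings in \textup{(1)}, \textup{(3)} and \textup{(4)} exist over every field.
\end{mainthm}

These examples test each ingredient of hypothesis (ii). By (1), it is not
enough to impose the finiteness condition for $a\in S$. By (2), we cannot omit
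``centralizing'', and we cannot replace ``finitely generated left ideal'' by
``countably generated left ideal'', even when $S=R$. The ring in (3) has every
$RaR$ principal as a right ideal, so the side matters. The countability of the
extension is needed by Theorem~\ref{thm:free}. Finally, (4) shows that (i)
cannot be replaced by ACC on prime ideals, or by the countability of all
well-ordered chains of semiprime ideals.

We do not obtain a necessary and sufficient condition for prime separation.
We also leave open whether prime separation of a ring implies that of all its
modules, and whether countably generated centralizing extensions of rings
satisfying (a) are prime-separated.

\subsection{Related work and organization}

The closest earlier work is \cite{C1,C2}; a sufficient condition of a
different kind is due to Hansen \cite[Lemma~2.1]{Hansen}. Our
Lemma~\ref{lem:system} is a module version of McCoy's $m$-system argument
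\cite{McCoy}, and it includes the separation lemma \cite[Lemma~2.9]{C1}. A
descending sequence of cyclic submodules is used for countable rings in
\cite[Lemma~3.2]{C2}, and (d) is deduced there by an ultrapower construction.
We also use such a sequence, but only to make products of principal ideals
behave as if they were finitely generated. The elimination step in
Lemma~\ref{lem:elimination} is the usual shortening device from the theory of
generalized identities \cite{Martindale}.

Our examples share with \cite[Section~2]{C2} the idea that a prime left ideal
must make a choice which forces an extra relation. Here the choice is a point
of the Cantor set, and the rings are described by their fibres in the manner
of Pierce \cite{Pierce}.

Theorems~\ref{thm:main} and~\ref{thm:free} are proved in
Section~\ref{sec:separation}, and Theorem~\ref{thm:limits} in
Section~\ref{sec:examples}.

\section{Prime separation}\label{sec:separation}

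We first give a criterion for the existence of a prime submodule. We verify it
under (i) by splitting submodules, and under (ii) and (iii) by elimination in a
countable subring.

\subsection{Separating systems}\label{subsec:systems}

For an ideal $J$ and a module $Q$, put $(0:_QJ)=\{m\in Q:Jm=0\}$. The module
$Q$ is \emph{semiprime} if $JQ\cap(0:_QJ)=0$ for all ideals $J$. It is
\emph{prime} if $Q\ne0$ and $aRm=0$ implies $m=0$ or $aQ=0$. A submodule is
semiprime or prime when the quotient by it is. These definitions are equivalent
to those of \cite{C1}, and for left ideals they agree with the ones in the
introduction \cite[Section~1 and Lemma~3.1]{C2}. A nonzero module is
\emph{uniform} if any two nonzero submodules have nonzero intersection. The
empty intersection of submodules is the whole module.

If $H$ is a submodule of a semiprime module, then $H$ is a semiprime module,
and for every ideal $J$,
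\begin{equation}\label{eq:faithful}
 J\text{ annihilates no nonzero submodule of }JH.
\end{equation}
Hence $J^sH=0$ implies $JH=0$, and $\Ann_R(H)$ is a semiprime ideal.

Restriction of scalars along a surjective ring homomorphism changes neither
primeness nor semiprimeness. In particular, factor rings of prime-separated
rings are prime-separated. To prove Theorem~\ref{thm:main}, it suffices to
take a semiprime module $Q$ and $0\ne q\in Q$, and to find a prime submodule
not containing $q$, with uniform quotient in cases (ii) and (iii).

\begin{lemma}[Separating systems]\label{lem:system}
Let $Q$ be a semiprime module, $T$ an ideal, and $\mathcal G$ a nonempty set of
nonzero finitely generated submodules of $Q$. Assume that for each
$G\in\mathcal G$:
\begin{enumerate}
\item if $a\in R\setminus T$, then $RaG$ contains a member of $\mathcal G$;
\item each finite subset of $T$ annihilates a member of $\mathcal G$ contained
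in $G$.
\end{enumerate}
Then some prime submodule $P$ of $Q$ contains no member of $\mathcal G$. If
$\mathcal G$ is downward directed, we can choose $P$ with $Q/P$ uniform.
\end{lemma}

\begin{proof}
Suppose that $G\subseteq TQ$ for some $G\in\mathcal G$. As $G$ is finitely
generated, $G\subseteq JQ$ for an ideal $J$ generated by a finite subset of
$T$. By (2), $J$ annihilates a nonzero submodule of $G$, contrary to
\eqref{eq:faithful}. So $TQ$ contains no member of $\mathcal G$. Finite
generation also allows us to apply Zorn's lemma and choose $P\supseteq TQ$
maximal among the submodules containing no member of $\mathcal G$. Then
$P\neq Q$.

Let $aRm\subseteq P$ with $m\notin P$. By maximality, $P+Rm$ contains some
$G\in\mathcal G$, so $RaG\subseteq P$. Condition (1) gives $a\in T$, whence
$aQ\subseteq P$. Thus $P$ is prime. Every nonzero submodule of $Q/P$ contains
the image of a member of $\mathcal G$, and all these images are nonzero. This
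gives the last assertion.
\end{proof}

\subsection{Chains of semiprime ideals}

\begin{lemma}[Dense chains]\label{lem:dense}
Let $L$ be a nonzero semiprime $R$-module, none of whose submodules is a prime
module. Then $R$ has a chain of semiprime ideals of the order type of $\Q$.
\end{lemma}

\begin{proof}
We attach a nonzero submodule $H_s$ and an ideal $J_s$ to each finite word $s$
in the letters $0,1$. Start with $H_\varnothing=L$. Since $H_s$ is not a prime
module, we can choose $J_s$ so that both
\[
 H_{s0}=(0:_{H_s}J_s)\qquad\text{and}\qquad H_{s1}=J_sH_s
\]
are nonzero. Write $u<v$ if, for some word $s$, the word $u$ begins with $s0$
and $v$ begins with $s1$. This relation is transitive. Put
\[
 K_v=\Ann_R\Bigl(\sum_{w<v}H_w\Bigr),
\]
a semiprime ideal.

Let $u<v$. Then $K_v\subseteq K_u$ and $K_vH_u=0$. Let $J$ be the product, in
any order, of the ideals $J_s$ for which $u$ begins with $s1$; the empty
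product is $R$. Every $w<u$ begins with $s0$ for one of these $s$, so
$J\subseteq K_u$. For each such $s$ we have $H_u\subseteq J_sH_s$, so by
\eqref{eq:faithful} the ideal $J_s$ annihilates no nonzero submodule of $H_u$.
Hence $JH_u\ne0$, and $K_v\subsetneq K_u$.

Now take the words consisting of finitely many blocks $00$ or $11$, followed
by a final block $01$. They form a countable dense linear order without
endpoints under $<$. The corresponding ideals $K_v$ form the required chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under hypothesis (i)]
Let $Q$ be semiprime and $0\ne q\in Q$. By Lemma~\ref{lem:dense}, $Rq$ contains
a prime module $H$. Apply Lemma~\ref{lem:system} with $T=\Ann_R(H)$ and with
$\mathcal G$ the set of nonzero cyclic submodules of $H$. The resulting prime
submodule does not contain $H$, so it does not contain $q$.
\end{proof}

\subsection{Centralizing extensions}

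Call a sequence $q_0,q_1,\ldots$ of nonzero elements of an $R$-module
\emph{tight} if $q_{i+1}\in Rq_i$ for all $i$ and the following holds. For every
finite product $J$ of principal ideals and every $i$, there are $l\ge i$ and a
finitely generated submodule $G$ such that
\begin{equation}\label{eq:tight}
 Jq_l\subseteq G\subseteq Jq_i.
\end{equation}

\begin{proposition}[Tight sequences]\label{prop:tight}
Let $(q_i)$ be a tight sequence in a semiprime module $Q$. Then $Q$ has a prime
submodule $P$ such that $q_0\notin P$ and $Q/P$ is uniform.
\end{proposition}

\begin{proof}
For $\Sigma\subseteq R$, a \emph{$\Sigma$-product} is a finite product of
ideals $RaR$ with $a\in\Sigma$; we allow the empty product $R$. By Zorn's
lemma, choose $\Sigma$ maximal such that $Jq_i\ne0$ for all $\Sigma$-products
$J$ and all $i$. Let $\mathcal F$ be the set of these submodules $Jq_i$. It is
downward directed, because $JJ'q_l\subseteq Jq_i\cap J'q_j$ for $l\ge i,j$.
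Therefore
\[
 T=\bigcup_{H\in\mathcal F}\Ann_R(H)
\]
is an ideal.

We claim that $R\setminus T\subseteq\Sigma$. Let $a\notin\Sigma$. By
maximality, some $(\Sigma\cup\{a\})$-product $K$, with $s$ factors say,
annihilates some $q_i$. Let $J$ be the product of those factors that come from
$\Sigma$. The ideal $RaJ$ lies in every factor of $K$, so $(RaJ)^sq_i=0$.
Semiprimeness gives $RaJq_i=0$, that is, $a\in T$.

Let $\mathcal G$ consist of the finitely generated submodules of $Q$ that
contain a member of $\mathcal F$. By \eqref{eq:tight}, every member of
$\mathcal F$ in turn contains a member of $\mathcal G$. Hence $\mathcal G$ is
downward directed and satisfies condition (2) of Lemma~\ref{lem:system}. If
$G\supseteq Jq_i\in\mathcal F$ and $a\notin T$, then $a\in\Sigma$, so
$RaG\supseteq RaJq_i\in\mathcal F$. This gives condition (1). Since
$Rq_0\in\mathcal G$, the lemma provides $P$.
\end{proof}

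The next lemma is the source of the finitely generated submodules in
\eqref{eq:tight}. Let $A$ be a ring, $\Gamma$ a subbimodule of $A^n$, and $m$
an element of an $A$-module $M$. We write
\[
 \Gamma m=\{(\gamma_1m,\ldots,\gamma_nm):\gamma\in\Gamma\}.
\]
This is a submodule of $M^n$, and $\Gamma m'\subseteq\Gamma m$ whenever
$m'\in Am$.

\begin{lemma}[Elimination]\label{lem:elimination}
If $m\ne0$, there is $0\ne p\in Am$ such that $\Gamma p$ is contained in a
finitely generated submodule of $\Gamma m$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Regard
$\Gamma'=\{\gamma\in\Gamma:\gamma_1=0\}$ as a subbimodule of $A^{n-1}$. By
induction, there are $0\ne m'\in Am$ and a finitely generated $G'$ with
$\Gamma'm'\subseteq G'\subseteq\Gamma'm$.

Suppose first that $u_1m'\ne0$ for some $u\in\Gamma$, and put $p=u_1m'$. For
every $\gamma\in\Gamma$, the vector $\gamma u_1-\gamma_1u$ lies in $\Gamma'$.
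Hence
\[
 \gamma p=(\gamma u_1-\gamma_1u)m'+\gamma_1um'\in G'+Aum'.
\]
The right-hand side is a finitely generated submodule of $\Gamma m$ that does
not depend on $\gamma$.

Otherwise all vectors in $\Gamma m'$ have first coordinate zero. Deleting that
coordinate then identifies $\Gamma m'$ with $\Gamma''m'$, where $\Gamma''$ is
the image of $\Gamma$ in $A^{n-1}$. It identifies $\Gamma p$ with $\Gamma''p$
for every $p\in Am'$ as well. Apply the induction hypothesis to $\Gamma''$ and
$m'$.
\end{proof}

There may be uncountably many products of principal ideals. The point of the
following proof is that countably many bimodules control all of them. The
central element $c$ is needed only for hypothesis (iii).

\begin{proposition}[Existence of tight sequences]\label{prop:exist}
Let $R$ be generated by subrings $S$ and $A$ that commute elementwise, with $A$
countable. Let $c$ be a central element of $R$ such that for every $a\in R$
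there is a finite set $Z\subseteq S$ with
\begin{equation}\label{eq:finite}
 caS\subseteq\sum_{z\in Z}Raz.
\end{equation}
Then every semiprime $R$-module $L$ with $cL\ne0$ contains a tight sequence.
\end{proposition}

\begin{proof}
\emph{The bimodules.} Let $w=(w_{\nu j})$ be an $s\times d$ matrix over $A$. Put
$n=d^s$ and index the coordinates of $A^n$ by tuples $(j_1,\ldots,j_s)$. For
$r\in A^s$, let $\gamma(r)\in A^n$ have coordinates
\[
 w_{1j_1}r_1\,w_{2j_2}r_2\cdots w_{sj_s}r_s .
\]
Then $\Gamma(w)=\sum_{r\in A^s}A\gamma(r)$ is a subbimodule of $A^n$, since
$r_s$ is arbitrary. There are countably many such matrices $w$. List the
bimodules $\Gamma(w)$ as $\Gamma_0,\Gamma_1,\ldots$, each one infinitely often.

\emph{The sequence.} By \eqref{eq:faithful}, multiplication by $c$ is injective
on $cL$. Choose $0\ne q_0\in cL$. Given $0\ne q_l\in cL$, use
Lemma~\ref{lem:elimination} to choose $0\ne p_l\in Aq_l$ and a finite set
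$F_l\subseteq\Gamma_l$ with
\begin{equation}\label{eq:step}
 \Gamma_lp_l\subseteq\sum_{\gamma\in F_l}A\gamma q_l .
\end{equation}
Put $q_{l+1}=c^lp_l$. This is a nonzero element of $Rq_l\subseteq cL$.

\emph{Products of ideals.} Fix $J=Ra_1Ra_2R\cdots Ra_sR$, and let
$Z_\nu\subseteq S$ be a finite set as in \eqref{eq:finite} for $a_\nu$. Since
$R=SA$, we have $cRa_\nu R\subseteq\sum_{z\in Z_\nu}Ra_\nu zA$. Applying this
for $\nu=s,s-1,\ldots,1$ in turn gives
\begin{equation}\label{eq:product}
 c^sJ\subseteq\sum_{z\in Z}Ra_1z_1A\,a_2z_2A\cdots a_sz_sA,
 \qquad Z=Z_1\times\cdots\times Z_s.
\end{equation}
Write $a_\nu=\sum_{j=1}^d\sigma_{\nu j}w_{\nu j}$ with $\sigma_{\nu j}\in S$
and $w_{\nu j}\in A$, and put $\Gamma=\Gamma(w)$. For $z\in Z$, let
$\lambda(z)\in S^n$ have coordinates
$\sigma_{1j_1}z_1\cdots\sigma_{sj_s}z_s$. Denote the sum of the coordinatewise
products of two vectors by a dot. As $S$ commutes with $A$, the maps
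$\lambda(z)\cdot{}$ from $A^n$ to $R$ and from $L^n$ to $L$ are left
$A$-linear, and
\[
 \lambda(z)\cdot\gamma(r)=a_1z_1r_1\,a_2z_2r_2\cdots a_sz_sr_s .
\]
Thus $\lambda(z)\cdot\Gamma\subseteq J$, and \eqref{eq:product} says that
$c^sJ\subseteq\sum_{z\in Z}R(\lambda(z)\cdot\Gamma)$.

\emph{Tightness.} Given $i$, choose $l\ge\max(i,s)$ with $\Gamma_l=\Gamma$. By
\eqref{eq:step},
\[
 Jq_{l+1}=c^lJp_l
 \subseteq\sum_{z\in Z}R\bigl(\lambda(z)\cdot\Gamma p_l\bigr)
 \subseteq\sum_{z\in Z}\sum_{\gamma\in F_l}R\bigl(\lambda(z)\cdot\gamma\bigr)q_l .
\]
The last module is finitely generated and lies in $Jq_l\subseteq Jq_i$. This
proves \eqref{eq:tight}.
\end{proof}

As in \cite{C1}, a PI ring is required to satisfy a multilinear identity over
$\mathbb Z$ in which some coefficient is $1$. The following fact is standard.

\begin{lemma}[Semiprime PI rings]\label{lem:PI}
A nonzero semiprime PI ring $S$ with centre $C$ has elements $0\ne c\in C$ and
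$z_1,\ldots,z_d\in S$ such that $cS\subseteq\sum_iCz_i$.
\end{lemma}

\begin{proof}
By \cite[Section~6.1]{Rowen}, there is $n$ with the following two properties,
where $d=n^2$. First, $S$ satisfies the multilinear identities of
$M_n(\mathbb Z)$. Second, some multilinear integer polynomial
$g(x_1,\ldots,x_d,\mathbf y)$, alternating in the $x_i$, takes only central
values on $S$ and does not vanish on $S$. The polynomial
\[
 \sum_{i=0}^d(-1)^ig(x_0,\ldots,\widehat{x_i},\ldots,x_d,\mathbf y)\,x_i
\]
alternates in $d+1$ variables. It therefore vanishes on $M_n(\mathbb Z)$, and
hence on $S$. Choose a nonzero value $c=g(z_1,\ldots,z_d,\mathbf s)$, and let
$x_0$ range over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under hypothesis (ii) or (iii)]
Let $Q$ be semiprime and $0\ne q\in Q$. Put $L=Rq$ and
$\bar R=R/\Ann_R(L)$. Then $\bar R$ is a nonzero semiprime ring, and $L$ is a
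faithful semiprime $\bar R$-module. Let $\bar S$ be the image of $S$, the given
subring in (ii) or the PI ring in (iii). Let $A$ be the countable subring of
$\bar R$ generated by the images of the centralizing generators.

Under (ii), the left ideal $RaS$ is generated by finitely many of the elements
$az$ with $z\in S$. So \eqref{eq:finite} holds in $\bar R$ with $c=1$.

Under (iii), the PI ring $\bar S$ is semiprime, since an ideal $I$ of $\bar S$
with $I^2=0$ generates the square-zero ideal $IA$ of $\bar R$. Choose
$c,z_1,\ldots,z_d\in\bar S$ as in Lemma~\ref{lem:PI}. The centre of $\bar S$ is
central in $\bar R$. Hence $ca\bar S\subseteq\sum_i\bar Raz_i$ for all
$a\in\bar R$, and again \eqref{eq:finite} holds.

In both cases $cL\ne0$ by faithfulness. Proposition~\ref{prop:exist} gives a
sequence in $L$ that is tight over $\bar R$, and therefore over $R$. By
Proposition~\ref{prop:tight}, applied to the $R$-module $Q$, some prime
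submodule with uniform quotient omits $q_0\in Rq$. It also omits $q$.
\end{proof}

\subsection{Classes of rings}

\begin{corollary}[Classes of rings]\label{cor:classes}
All $R$-modules are prime-separated in each of the following cases.
\begin{enumerate}
\item $R$ has ACC or DCC on semiprime ideals, or has fewer than
$2^{\aleph_0}$ semiprime ideals.
\item $R$ is a countably generated centralizing extension of a ring $S$ that is
generated by any family of pairwise commuting subrings, each left Noetherian or
simple.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A chain $(I_r)_{r\in\Q}$ violates both chain conditions. Its Dedekind cuts
give $2^{\aleph_0}$ distinct intersections, all semiprime. So (i) holds.

(2) We verify (ii). An element $a\in R$ lies in the subring generated by the
centralizing generators and finitely many members $S_1,\ldots,S_m$ of the
family. For each $i$, write $a=\sum_{j=1}^n\sigma_jw_j$, where $\sigma_j\in S_i$
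and the $w_j$ commute with $S_i$. Then $S_iaS_i$ is a homomorphic image of a
subbimodule of $S_i^n$. Such a subbimodule is finitely generated on the left.
This is clear if $S_i$ is left Noetherian. If $S_i$ is simple, then $S_i^n$ is a
semisimple bimodule, so the subbimodule is isomorphic to some $S_i^{n'}$. Hence
$aS_i\subseteq\sum_{z\in Z_i}S_iaz$ for a finite set $Z_i\subseteq S_i$. The
$S_i$ commute with one another, and the remaining members of the family commute
with them and with $a$. It follows that the finitely many elements
$az_1\cdots z_m$ with $z_i\in Z_i$ generate $RaS$ as a left ideal.
\end{proof}

\begin{remark}[Comparison with the earlier conditions]\label{rem:strict}
Let $K=\Q(g_{\alpha,n}:\alpha\in\mathbb R,\ n\in\mathbb Z)$ be a rational
function field, and let $\sigma(g_{\alpha,n})=g_{\alpha,n+1}$. The skew
polynomial ring $S=K[u;\sigma]$ is Noetherian, so
$R=S\langle y_1,y_2,\ldots\rangle$ satisfies (ii). This ring is uncountable with
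centre $\Q$, so it fails (d). It fails (a), (b) and (c) because its factor ring
$K\langle y_1,y_2,\ldots\rangle$ does.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For countable $Y$, use Corollary~\ref{cor:classes}(2) or
Theorem~\ref{thm:main}(iii). Let $Y$ be uncountable. Choose a simple factor ring
$E$ of $S$, let $k$ be its centre, and put $F=k\langle Y\rangle$. Since
$S\langle Y\rangle$ maps onto $E\otimes_kF$, it suffices to show that the latter
is not prime-separated.

By \cite[Theorem~1.1]{C2}, there are a semiprime left ideal $I$ of $F$ and
$f\in F\setminus I$ such that $f$ belongs to all prime left ideals containing
$I$. Put $Q=F/I$. Every ideal of $E\otimes F$ has the form $E\otimes J$ for an
ideal $J$ of $F$, and
\[
 (E\otimes J)(E\otimes Q)=E\otimes JQ,\qquad
 (0:_{E\otimes Q}E\otimes J)=E\otimes(0:_QJ).
\]
So $E\otimes I$ is a semiprime left ideal, and it omits $1\otimes f$. Let
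$P\supseteq E\otimes I$ be a prime left ideal. For $a,b\in F$, the inclusion
$aFb\subseteq P$ implies $a(E\otimes F)b\subseteq P$. Thus $P\cap F$ is a prime
left ideal of $F$ containing $I$, and $1\otimes f\in P$.
\end{proof}

\section{Counterexamples over the Cantor set}\label{sec:examples}

The four parts of Theorem~\ref{thm:limits} are proved in
Examples~\ref{ex:polynomial}, \ref{ex:differential}, \ref{ex:sides}
and~\ref{ex:locfin}, respectively. In each example a semiprime module has a
nonsemiprime fibre at every point of the Cantor set.

\subsection{Fibres}

Let $X$ be the Cantor set and $k$ a field. Let $C$ be the algebra of locally
constant functions $X\to k$. We write $1_U\in C$ for the characteristic function
of a clopen set $U$. The prime ideals of $C$ are the ideals
$\m_x=\{c:c(x)=0\}$ for $x\in X$.

\begin{lemma}[Fibres of prime modules]\label{lem:fibres}
Let $R$ contain $C$ as a central subring.
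\begin{enumerate}
\item Every prime $R$-module is annihilated by some $\m_x$.
\item Let $I$ be a left ideal and $b\in R$. Suppose that for each $x\in X$ there
is $a_x\in R$ with
\[
 b-a_x\in I+\m_xR,\qquad a_xRa_x\subseteq I+\m_xR.
\]
Then $b$ belongs to every prime left ideal containing $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A central element acts on a prime module either as zero or injectively. So
the annihilator of the module in $C$ is a prime ideal.

(2) A prime left ideal $P\supseteq I$ contains some $\m_xR$ by (1). Then
$a_xRa_x\subseteq P$, so $a_x\in P$, and hence $b\in P$.
\end{proof}

\subsection{A differential polynomial ring}

In this subsection $k=\Q$ and $S=\Q[[t]]$. We identify $X$ with the set of power
series whose coefficients are all $0$ or $1$. For
$p\in S[y_0,y_1,\ldots]$ and $x\in X$, put $p[x]=p(x,x',x'',\ldots)\in S$.

\begin{lemma}[Differential density]\label{lem:density}
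If $p[x]=0$ for all $x$ in a nonempty open set $U\subseteq X$, then $p=0$.
\end{lemma}

\begin{proof}
We use induction on the total degree of $p\in S[y_0,\ldots,y_n]$. Put
$p_j=\partial p/\partial y_j$ and fix $x\in U$. For all large $N$, changing the
coefficient of $t^N$ gives another point $x\pm t^N$ of $U$. Write
$(N)_j=N(N-1)\cdots(N-j+1)$. Taylor's formula yields
\[
 0=p[x\pm t^N]-p[x]\equiv\pm\sum_{j=0}^n(N)_j\,t^{N-j}p_j[x]
 \pmod{t^{2(N-n)}}.
\]
Thus $t^{N-n}$ divides $\sum_j(N)_j\,t^{n-j}p_j[x]$. Each fixed coefficient of
this series is a polynomial in $N$ that vanishes for all large $N$. The
polynomials $(N)_j$ are linearly independent, so all $p_j[x]=0$. By induction all
$p_j=0$. Hence $p\in S$, and so $p=0$.
\end{proof}

\begin{example}[Countably generated one-sided ideals]\label{ex:differential}
Let $B=S[y_0,y_1,\ldots,z_0,z_1,\ldots]$. Extend $d/dt$ to a derivation $\delta$
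of $B$ by $\delta(y_j)=y_{j+1}$ and $\delta(z_j)=0$. The domain
$R=B[\partial;\delta]$ has all the properties stated in
Theorem~\ref{thm:limits}(2).
\end{example}

\begin{proof}
\emph{Finiteness.} The ring $R$ is generated by $S$ and the elements
$y_j,z_j,\partial$. It is countably generated as a left and as a right
$S$-module. Since $S$ is Noetherian, all one-sided ideals of $R$ are countably
generated. Each $a\in R$ lies in a finite sum of bimodules
$\sum_{j\le n}S\mu\partial^j$, where $\mu$ is a monomial in the $y_i$ and $z_i$.
Hence $SaS$ is a finitely generated left $S$-module, and $RaS$ is a finitely
generated left ideal.

Let $c_j\in C$ assign to $x$ its coefficient of $t^j$. These functions generate
$C$, so $z_j\mapsto c_j$ maps $R$ onto
\[
 \bar R=\bigl(C\otimes_\Q S[y_0,y_1,\ldots]\bigr)[\partial;\delta],
\]
in which $C$ is central. It suffices to prove the remaining assertions for
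$\bar R$.

\emph{The module.} Let $D=S[\partial;d/dt]$ and $V=\Q((t))/S$. The $D$-module
$V$ is simple: every nonzero submodule contains $t^{-1}$, and the derivatives of
$t^{-1}$ span $V$. The ring $D$ is simple too. Indeed, commutators with $t$ turn
a nonzero element of an ideal into a nonzero element of $S$, and commutators
with $\partial$ then produce a unit. Thus $V$ is faithful. Put
\[
 W=V\otimes_\Q\bigl(\Q[\varepsilon^{\pm1}]/\Q[\varepsilon]\bigr),
 \qquad W_0=V\otimes\varepsilon^{-1}.
\]
Multiplication by $\varepsilon$ on $W$ is surjective and locally nilpotent, with
kernel $W_0$.

For $x\in X$, define a representation $\pi_x$ of $\bar R$ on $W$ by letting $D$
act on the factor $V$ and setting
\[
 \pi_x(c)=c(x)\quad(c\in C),\qquad \pi_x(y_0)=x+\varepsilon,\qquad
 \pi_x(y_j)=x^{(j)}\quad(j\ge1).
\]
These formulas respect $\delta$, and $\varepsilon$ commutes with
$\pi_x(\bar R)$. Viewing $x$ as an element of $S$, put $a_x=y_0-x\in\bar R$. Then
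$\pi_x(a_x)=\varepsilon$.

Every $w\in W$ is annihilated by a power of $t$. Hence $x\mapsto\pi_x(r)w$ is
locally constant for each of the above generators $r$, and therefore for each
$r\in\bar R$. So the countable set $Q$ of locally constant functions $X\to W$ is
an $\bar R$-module under $(rm)(x)=\pi_x(r)m(x)$.

\emph{Semiprimeness.} Let $J$ be an ideal and $0\ne m\in(0:_QJ)$. Let $U$ be the
clopen set on which $m$ is nonzero, and let $x\in U$. The submodule
$\pi_x(\bar R)m(x)$ is stable under $\varepsilon$, so it meets $W_0$
nontrivially. It therefore contains the simple $D$-module $W_0$. Hence
$\pi_x(J)W_0=0$ for all $x\in U$.

Take $a\in J$. Partition $U$ into nonempty clopen sets $U'$ on each of which
$1_{U'}a=1_{U'}\sum_jp_j\partial^j$ with $p_j\in S[y_0,y_1,\ldots]$. For
$x\in U'$, the element $a$ acts on $W_0\cong V$ as $\sum_jp_j[x]\partial^j$.
Faithfulness of $V$ gives $p_j[x]=0$, and Lemma~\ref{lem:density} gives $p_j=0$.
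Thus $1_UJ=0$. All functions in $JQ$ therefore vanish on $U$, so $m\notin JQ$.

\emph{Absence of prime quotients.} Evaluation at $x$ identifies $Q/\m_xQ$ with
$(W,\pi_x)$. By Lemma~\ref{lem:fibres}(1), a prime quotient $\bar Q$ of $Q$ would
be a quotient of one of these modules. On $\bar Q$, the element $a_x$ is locally
nilpotent and commutes with the action of $\bar R$. It annihilates a nonzero
submodule, so $a_x\bar Q=0$ by primeness. But $a_x$ acts surjectively, which is a
contradiction.

\emph{The left ideal.} Let $e\in Q$ be the constant function
$t^{-1}\otimes\varepsilon^{-2}$, and let $I=\{r\in\bar R:re=0\}$. Then $I$ is
semiprime, since $\bar R/I$ embeds in $Q$. Put $b=y_0-c_0$. The function $be$ is
constant with value $t^{-1}\otimes\varepsilon^{-1}$, so $b\notin I$. For every
$x\in X$ and $r\in\bar R$, the functions $(b-a_x)e$ and $a_xra_xe$ vanish at $x$.
If a function $r'e$ vanishes at $x$, it vanishes on a clopen neighbourhood $U$ of
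$x$, and then
\[
 r'=1_Ur'+(1-1_U)r'\in I+\m_x\bar R.
\]
By Lemma~\ref{lem:fibres}(2), $b$ lies in all prime left ideals containing $I$.
\end{proof}

The cyclic module $\bar R/I$ is countable. So the theorem that Noetherian modules
over arbitrary rings are prime-separated \cite[Corollary~2.11]{C1} does not
extend to countable modules.

\subsection{Tensor products}

Let $k$ again be any field. Let $D$ be a simple $k$-algebra with centre $k$, not
necessarily finite-dimensional, and let $B$ be a commutative subalgebra. Take a
copy $B_x\subseteq D_x$ of this pair for each $x\in X$, and put
\[
 A=\bigotimes_{y\in X}D_y,\qquad
 A(x)=B_x\otimes\bigotimes_{y\ne x}D_y\subseteq A.
\]
The infinite tensor product is the directed union of the finite ones. It is
simple with centre $k$, and the ideals of $A(x)$ are exactly those generated by
ideals of $B_x$. Define
\[
 R(D,B)=\{f\colon X\to A \text{ locally constant}:
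 f(x)\in A(x)\text{ for all }x\}.
\]
This algebra contains $C$ as a central subring.

Each $u\in A$ involves finitely many tensor factors, so it lies in $A(y)$ for all
but finitely many $y$. If $u\in A(x)$, it follows that $1_Uu\in R(D,B)$ for every
sufficiently small clopen neighbourhood $U$ of $x$. Hence evaluation at $x$ maps
$R(D,B)$ onto $A(x)$. Its kernel is $\m_xR(D,B)$.

\begin{proposition}[Failure of prime separation]\label{prop:tensor}
Let $\Lambda$ be $k$ or $k[t]$, let $K$ be its field of fractions, and put
$D_K=D\otimes_kK$. If some $a\in B\otimes_k\Lambda$ satisfies $a\notin D_Ka^2$,
then $R=R(D,B)\otimes_k\Lambda$ is not prime-separated.
\end{proposition}

\begin{proof}
The simple algebra $A_K=A\otimes_kK$ is the tensor product over $K$ of copies of
$D_K$. Let $a_x$ be the copy of $a$ in the factor indexed by $x$. Let $J$ be the
left ideal of $A_K$ generated by all $a_x-a_y$ and all $a_x^2$. Fix $x_0\in X$
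and put $b=a_{x_0}$.

We first show that $b\notin J$. An expression for $b$ in terms of the generators
of $J$ would involve only the factors indexed by a finite set $F\ni x_0$. In
$M=D_K/D_Ka^2$, let $m_1$ and $m_0$ be the classes of $1$ and $a$. Then
$am_1=m_0\ne0$ and $am_0=0$. In the tensor power $M^{\otimes F}$ over $K$, let
$w$ be the sum of the pure tensors that have $m_1$ in one position and $m_0$ in
all the others. For every $x\in F$,
\[
 a_xw=m_0^{\otimes F}\ne0,\qquad a_x^2w=0.
\]
So the generators in question annihilate $w$ while $b$ does not, a contradiction.

Regard the elements of $R$ as locally constant functions $X\to A_K$, and let
$I=\{f\in R:f(X)\subseteq J\}$. This left ideal is semiprime. To see this, let
$f\notin I$, so that $f$ takes a constant value $v\notin J$ on a nonempty clopen
set $U$. Simplicity of $A_K$ gives $v\in A_KvA_Kv$. As $A$ spans $A_K$ over $K$,
there is $u\in A$ with $vuv\notin J$. Since $X$ has no isolated points, some
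nonempty clopen set $U'\subseteq U$ avoids the finitely many $y$ with
$u\notin A(y)$. Then $r=1_{U'}u$ belongs to $R$, and $frf\notin I$.

The constant functions $a_x$ belong to $R$. We have $b\notin I$, whereas
$b-a_x\in I$ and $a_x^2\in I$ for all $x$. Since $a_x$ is central in
$A(x)\otimes\Lambda$, the function $a_xra_x-ra_x^2$ vanishes at $x$ for every
$r\in R$. Hence $a_xRa_x\subseteq I+\m_xR$, and Lemma~\ref{lem:fibres}(2)
applies.
\end{proof}

\begin{example}[Polynomial rings]\label{ex:polynomial}
Let $E=k(g_n:n\in\mathbb Z)$ be a rational function field with the automorphism
$\sigma(g_n)=g_{n+1}$. Put $D=E[u^{\pm1};\sigma]$ and $B=k(g_0)$. Then $S=R(D,B)$
is biregular, and $S[t]$ is not prime-separated.
\end{example}

\begin{proof}
Since $\sigma$ has infinite order and fixed field $k$, the skew Laurent ring $D$
is a simple domain with centre $k$. As $B$ is a field, every $A(x)$ is simple.
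Let $f\in S$, and let $U$ be the clopen set on which $f$ is nonzero. For each
$x\in U$, some element of $SfS$ has value $1$ at $x$, and hence near $x$.
Compactness gives $1_U\in SfS$. Thus $SfS=1_US$.

Take $\Lambda=k[t]$ and $a=t-g_0$. Suppose that $a\in D_Ka^2$. Clearing
denominators and cancelling $a$ in the domain $D[t]$, we get
$p(t)\in D[t](t-g_0)$ for some $0\ne p\in k[t]$. The map
$\sum_id_it^i\mapsto\sum_id_ig_0^i$ vanishes on this left ideal. So $p(g_0)=0$,
which is impossible. Now apply Proposition~\ref{prop:tensor}.
\end{proof}

\begin{example}[Left and right]\label{ex:sides}
Let $V$ have a basis $e_{ij}$ with $i,j\ge0$. Let $D$ be the quotient of
$\End_k(V)$ by the ideal of maps of finite rank. Define $a$ by $ae_{i0}=0$ and
$ae_{i,j+1}=e_{ij}$, and let $B=k[a]\subseteq D$. Then $R=R(D,B)$ is not
prime-separated, but each $RfR$ is a principal right ideal. By
Theorem~\ref{thm:main}(ii) for the opposite ring, all right $R$-modules are
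prime-separated.
\end{example}

\begin{proof}
The ring $D$ is simple, because every endomorphism of infinite rank generates the
unit ideal of $\End_k(V)$. Its centre is $k$. Indeed, if $z$ is not a scalar plus
a map of finite rank, we can recursively choose vectors $v_i$ such that
$v_1,zv_1,v_2,zv_2,\ldots$ are linearly independent. A map fixing all $v_i$ and
annihilating all $zv_i$ then has a commutator of infinite rank with $z$.

For every $r\in\End_k(V)$, the map $a-ra^2$ sends $e_{i1}$ to $e_{i0}$, so it has
infinite rank. Thus $a\notin Da^2$, and Proposition~\ref{prop:tensor} with
$\Lambda=k$ shows that $R$ is not prime-separated.

The map $a$ is surjective and locally nilpotent. Hence $p(a)$ is surjective for
every nonzero polynomial $p$, and so it has a right inverse in $D$. We claim
that, for each $x$ and each constant function $h=p(a_x)$, the right ideal $hR$ is
two-sided. We may assume $p\ne0$ and choose $h'\in D_x$ with $hh'=1$. Given
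$r\in R$, we have $rh=hr$ at $x$, and hence on a clopen neighbourhood $U$ of $x$.
The function $1_{X\setminus U}h'$ belongs to $R$, and
\[
 rh=h\bigl(1_Ur+1_{X\setminus U}h'rh\bigr)\in hR.
\]

Now let $f\in R$ and $x\in X$. The ideal of $A(x)$ generated by $f(x)$ equals
$hA(x)$ for some $h=p(a_x)$. Thus, at $x$, the function $h$ agrees with an element
of $RfR$, and $f$ agrees with an element of $hR$. Both agreements persist on a
clopen neighbourhood $U$ of $x$, so $1_URfR=1_UhR$. By compactness, there is a
finite clopen partition $(U_i)$ of $X$ with $1_{U_i}RfR=1_{U_i}h_iR$ for suitable
$h_i$. Therefore $RfR=\bigl(\sum_i1_{U_i}h_i\bigr)R$.
\end{proof}

\begin{example}[A locally finite algebra]\label{ex:locfin}
Let $D=M_2(k)$, $a=E_{12}$ and $B=k[a]$. Then $R=R(D,B)$ is locally
finite-dimensional and is not prime-separated. All its prime ideals are maximal,
and its prime spectrum is homeomorphic to $X$.
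\end{example}

\begin{proof}
Proposition~\ref{prop:tensor} applies, since $a\ne0=a^2$. Finitely many elements
of $R$ are constant on the parts of one finite clopen partition, with values in
one finite tensor product. So they generate a finite-dimensional algebra.

The only prime ideal of $A(x)$ is the maximal ideal $a_xA(x)$. By
Lemma~\ref{lem:fibres}(1), the prime ideals of $R$ are therefore the maximal
ideals $T_x=\{f:f(x)\in a_xA(x)\}$. Suppose that $f\notin T_x$. For $y\ne x$
close to $x$, the nonzero element $f(y)=f(x)$ does not involve the factor $D_y$,
so $f\notin T_y$. Hence $\{x:f\notin T_x\}$ is open for every $f$. Taking $f=1_U$
produces all clopen sets, so $x\mapsto T_x$ is a homeomorphism.
\end{proof}

\end{document}
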